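\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A sharp metric implicit function theorem]{A sharp quantitative implicit function theorem for Lipschitz mappings into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
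Let $f$ be a $1$-Lipschitz map from $[0,1]^{n+m}$ into a metric space $X$, with $(n,m)$-mapping content at least $\delta$. We find a Lipschitz map $\pi:X\to\R^n$ and a global bi-Lipschitz $C^1$-diffeomorphism $G$ that turn $\pi\circ f$ into the projection onto $\R^n$ on a set of measure at least $c\delta$. Nothing is assumed about the measure of the image. This strengthens both the theorem of Haj{\l}asz and Zimmerman and that of Azzam and Schul. The bound $c\delta$ is optimal. The distortion of $G$ is at most $\exp(\delta^{-C})$, and for $n\geq2$ it cannot be made smaller than $\exp(c\delta^{-1/4})$. When $m\geq 1$, a single pair $(\pi,G)$ also covers all but an arbitrarily small part of the set where the upper $n$-density of $f$ is positive.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map of full rank becomes a linear projection after a local change of variables. Haj{\l}asz and Zimmerman \cite{HZ} proved a form of this implicit function theorem (IFT) for Lipschitz maps into metric spaces. Their change of variables is local, and the set on which it works may be very small. In this paper we make the change of variables global and find the optimal size of that set.

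Let $n\geq1$, $m\geq0$, $d=n+m$ and $Q_0=[0,1]^d$. Recall that $\cH^n_\infty(E)$ is the infimum of $2^{-n}\omega_n\sum(\diam E_i)^n$ over all countable covers $\{E_i\}$ of $E$. The \emph{mapping content} of $f:Q_0\to X$ on a set $E\subset Q_0$ is
$$
\cH^{n,m}_\infty(f,E)=\inf\sum_i\cH^n_\infty(f(Q_i))\,\ell(Q_i)^m,
$$
where the infimum is over covers of $E$ by dyadic cubes $Q_i\subset Q_0$ and $\ell$ denotes side length. This is the version used in \cite{DS}. The original version in \cite{AS} allows arbitrary cubes, so it is no larger.

A \emph{chart of distortion $\Lambda$} for a map $f:\R^d\supset A\to X$ is a triple $(K,G,\pi)$, where $K\subset A$ is compact, $G$ is a $\Lambda$-bi-Lipschitz $C^1$-diffeomorphism of $\R^d$ onto itself, $\pi:X\to\R^n$ is $1$-Lipschitz, and
\begin{equation}\label{chart}
\pi\circ f\circ G^{-1}(x,y)=x\quad\text{for all }(x,y)\in G(K)\subset\R^n\times\R^m.
\end{equation}
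Here is our main result. All constants $c,C>0$ depend only on $n$ and $m$.

\begin{theorem}[Sharp metric IFT]\label{main}
Let $X$ be a metric space and let $f:Q_0\to X$ be $1$-Lipschitz. Suppose that $\cH^{n,m}_\infty(f,Q_0)\geq\delta$, where $0<\delta\leq1/2$. Then $f$ has a chart $(K,G,\pi)$ of distortion $\Lambda$ such that
\begin{itemize}
\item[(A)] $|K|\geq c\delta$;
\item[(B)] $\Lambda\leq\exp(\delta^{-C})$.
\end{itemize}
Consequently, $F=f\circ G^{-1}$ has the following properties on $G(K)$:
\begin{itemize}
\item[(C)] $F(x,y)=F(x',y')$ implies $x=x'$;
\item[(D)] $F$ is $\Lambda$-bi-Lipschitz on $(\R^n\times\{y\})\cap G(K)$ for every $y\in\R^m$.
\end{itemize}
\end{theorem}

\begin{remark}
Parts (C) and (D) are immediate, because \eqref{chart} gives $|x-x'|\leq d_X(F(x,y),F(x',y'))$.
\end{remark}

\begin{remark}
A lower bound on the content is necessary. For any chart and any cube $Q$ we have $|G(K\cap Q)|\leq\cH^n_\infty(f(Q))(C\Lambda\ell(Q))^m$. Hence $\cH^{n,m}_\infty(f,Q_0)\geq c\Lambda^{-2d}|K|$.
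\end{remark}

The bound in (A) is optimal, and for $n\geq 2$ the bound in (B) is optimal apart from the value of $C$. This remains true if the target is Euclidean and we ask only for (D).

\begin{theorem}\label{sharp}
For all sufficiently small $\delta>0$ there are $1$-Lipschitz maps $f:Q_0\to[0,1]^n$ with $\cH^{n,m}_\infty(f,Q_0)\geq\delta$ and with the following properties. Let $K\subset Q_0$ be any measurable set and $G$ any $\Lambda$-bi-Lipschitz homeomorphism of $\R^d$ for which {\rm(D)} holds.
\begin{itemize}
\item[(a)] For one such map, $|K|\leq\delta$, whatever the value of $\Lambda$.
\item[(b)] If $n\geq2$, then for another such map, $\max\{\Lambda,|K|^{-1}\}\geq\exp(c\delta^{-1/4})$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (b) fails for $n=1$; see Remark~\ref{n=1}. For $n\geq2$ the best distortion in Theorem~\ref{main} therefore satisfies $\log\log\Lambda\simeq\log(1/\delta)$ as $\delta\to0$. We do not determine the exact power of $1/\delta$ in $\log\Lambda$.
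\end{remark}

When $m\geq1$, one chart can contain nearly all of the nondegenerate part of the map. We give a quantitative statement for Euclidean targets and a qualitative one for arbitrary targets.

\begin{theorem}\label{euclid}
Let $m\geq1$, $0<\gamma\leq1/2$, and let $f:Q_0\to\R^n$ be $1$-Lipschitz. Then $f$ has a chart $(K,G,\mathrm{id})$ of distortion at most $\exp(\gamma^{-C})$ with $\cH^{n,m}_\infty(f,Q_0\setminus K)<\gamma$.
\end{theorem}

Following \cite{HZ}, for $f:A\to X$ put
$$
\Theta^{*n}(f,x)=\limsup_{r\to0}\frac{\cH^n_\infty(f(B(x,r)\cap A))}{\omega_nr^n}.
$$

\begin{theorem}\label{lusin}
Let $m\geq1$, let $A\subset\R^{n+m}$ be measurable, and let $f:A\to X$ be Lipschitz. There is a $1$-Lipschitz map $\pi:X\to\R^n$ with the following property. If $E\subset A$ has finite measure, $\Theta^{*n}(f,\cdot)>0$ on $E$, and $\eps>0$, then $f$ has a chart $(K,G,\pi)$ with $K\subset E$ and $|E\setminus K|<\eps$.
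\end{theorem}

\begin{remark}
Both theorems fail for $m=0$, since $f$ may fold the cube. Also, they have no common generalization. For arbitrary targets, even a bounded number of charts of bounded distortion need not exhaust the content (Proposition~\ref{noexh}).
\end{remark}

We now compare these results with earlier work. The main theorem of \cite{HZ} assumes that $\Theta^{*n}(f,\cdot)>0$ on a set of positive measure. It gives \eqref{chart} on some set of positive measure, with $G$ defined locally. For maps on $Q_0$ this assumption is equivalent to positivity of the content \cite{EH}. Esmayli, Goldstein and Haj{\l}asz \cite{EGH} recently obtained globally defined diffeomorphisms, one for each of countably many pieces, with no bounds. For $\cH^n$-$\sigma$-finite targets they also show that $f\circ G^{-1}$ depends only on $x$ on each piece. The quantitative theory begins with the following result.

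\begin{theorem}[Azzam and Schul \cite{AS}]\label{ASthm}
Let $f:\R^d\to X$ be $1$-Lipschitz, with $0<\cH^n(f(Q_0))\leq1$ and with content at least $\delta>0$ on $Q_0$. Then {\rm(C)} and {\rm(D)} hold for some $K\subset Q_0$ with $|K|\geq\eta$ and some $\Lambda$-bi-Lipschitz homeomorphism $G$ of $\R^d$. The constants $\eta>0$ and $\Lambda$ depend only on $n$, $m$ and $\delta$.
\end{theorem}

David and Schul \cite[Theorem~A]{DS} improved this. Still assuming $\cH^n(f(Q_0))\leq1$, they cover $Q_0$ by $M(\gamma)$ such sets and a set of content less than $\gamma$. On their sets $F$ is moreover independent of $y$, and they show that this extra conclusion requires the bound on the image. We claim it only in Theorem~\ref{euclid}. Without any bound on the image, their Proposition~D gives pieces on which $f$ can be completed to a bi-Lipschitz map by adding $m$ coordinates. For $m=0$ the corresponding results are due to David \cite{David}, Jones \cite{Jones} and Schul \cite{Schul}. They yield a piece of distortion $C/\delta$ and measure $c\delta/M(\delta)$.

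The improvements are as follows. (1) The unspecified constant $\eta$ is replaced by the optimal $c\delta$, also when $m=0$, and the distortion is explicit. (2) The measure of the image plays no role. (3) We obtain the map $\pi$ and a $C^1$ change of variables. It was left open in \cite{HZ} whether these can be extracted from Theorem~\ref{ASthm}; Theorem~\ref{main} provides them, with bounds, under weaker hypotheses. (4) For $m\geq1$, Theorem~\ref{lusin} replaces the countably many charts of \cite{HZ} by one, up to measure $\eps$, and Theorem~\ref{euclid} shows that $M(\gamma)=1$ suffices in \cite{DS} when $X=\R^n$. (5) By Theorem~\ref{sharp}, for $n\geq2$ the constants in \cite{AS,DS,Jones,Schul} cannot all be polynomial.

The proofs use several known ideas. David and Semmes \cite{DSem} used the extra $m$ coordinates to separate sheets of a map. A corona decomposition was used to factor a map into maps of small distortion, off a small set, by David, Romney and Schul \cite{DRS}. Lemma~\ref{qmd} is an effective form of the quantitative metric differentiation theorem \cite{AS2}. The observation that a measure is doubling at most scales is familiar from metric embeddings \cite{KLMN}. The slicing estimate in Lemma~\ref{section} goes back to Jerrard and Soner, and to Ambrosio and Kirchheim \cite{AK}. The example in Theorem~\ref{sharp}(b) is modeled on Kaufman's map \cite{Kaufman}.

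Section~\ref{prelim} contains preliminaries. In Section~\ref{secE} we construct the diffeomorphism $G$ and prove Theorems~\ref{euclid} and~\ref{lusin}. Theorem~\ref{main} is proved in Section~\ref{secM} for $m\geq1$ and in Section~\ref{secZ} for $m=0$. The examples are in Section~\ref{secX}.

Cubes are closed and parallel to the axes. The center of $Q$ is $z_Q$, and $tQ$ is the concentric cube of side $t\ell(Q)$. We write $\cD_j(Q)$ for the dyadic subcubes of $Q$ of side $2^{-j}\ell(Q)$, and $\cD_j=\cD_j(Q_0)$. The mean of $u$ over $Q$ is $[u]_Q$. Lebesgue measure is $|E|$; on $\R^n$ it agrees with $\cH^n_\infty$. The projection onto the first $n$ coordinates is $P$. For an $n\times d$ matrix, $|A|$ is the Hilbert--Schmidt norm, $\|A\|$ is the operator norm, and $\sigma_n(A)$ is the smallest of the $n$ singular values. Balls are open.

\section{Preliminaries}\label{prelim}

The first lemma follows from the McShane extension theorem and \cite[Section~6.6.1]{EG}.

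\begin{lemma}\label{C1}
There is $C_0=C_0(d)\geq1$ such that every $L$-Lipschitz map $v:\R^d\supset E\to\R^d$ agrees, outside a set of arbitrarily small measure, with a $C_0L$-Lipschitz map in $C^1(\R^d,\R^d)$.
\end{lemma}

Put $\kappa=1/(2C_0)$. Maps $\phi_0,\dots,\phi_N:E\to\R^d$ form a \emph{chain of length $N$} if
$$
|(\phi_i-\phi_{i-1})(x)-(\phi_i-\phi_{i-1})(x')|\leq\kappa|\phi_{i-1}(x)-\phi_{i-1}(x')|
$$
for all $x,x'\in E$ and $1\leq i\leq N$. Chains can be concatenated, restricted to subsets, and lengthened by repeating a term.

\begin{lemma}\label{chain}
{\rm(a)} If $\mathrm{id}=\phi_0,\dots,\phi_N$ is a chain on $E\subset\R^d$, then $\phi_N$ agrees with a $2^N$-bi-Lipschitz $C^1$-diffeomorphism of $\R^d$ outside a set of arbitrarily small measure.

{\rm(b)} Let $\psi_t:E\to\R^d$, $0\leq t\leq1$, be $C^1$ in $t$. Suppose that for some $L\geq1$,
\begin{equation}\label{speed}
|\dot\psi_t(x)-\dot\psi_t(x')|\leq L|\psi_t(x)-\psi_t(x')|\quad\text{for all }t,x,x'.
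\end{equation}
Then the maps $\psi_{i/N}$ form a chain for some $N\leq CL$.
\end{lemma}

\begin{proof}
(a) Each $\phi_i$ is $2^i$-bi-Lipschitz, and $\phi_i\circ\phi_{i-1}^{-1}-\mathrm{id}$ is $\kappa$-Lipschitz on $\phi_{i-1}(E)$. Replace the latter map by a $\frac12$-Lipschitz $C^1$ map $v_i$ using Lemma~\ref{C1}. Each $\mathrm{id}+v_i$ is a $2$-bi-Lipschitz $C^1$-diffeomorphism of $\R^d$, and their composition is the required map.

(b) Put $D(t)=\psi_t(x)-\psi_t(x')$. Gronwall's inequality gives $|D(t)-D(s)|\leq(e^{L|t-s|}-1)|D(s)|$.
\end{proof}

The next lemma recovers increments of a function from averages of its derivative.

\begin{lemma}\label{tube}
Let a cube $Q$ be divided into congruent cubes $R$ of side $\rho$, and let $a,b\in Q$. There are weights $p_R\geq0$ with sum $1$ such that every $L$-Lipschitz function $u$ on $Q$ satisfies
$$
\Big|u(b)-u(a)-\sum_Rp_R[Du]_R(b-a)\Big|\leq CL\sqrt{\rho\,\ell(Q)}.
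$$
\end{lemma}

\begin{proof}
Let $\theta=\sqrt{\rho/\ell(Q)}$, and consider the cubes $Q^t=(1-\theta)(a+t(b-a))+\{\theta z:z\in Q\}\subset Q$. Then
$$
[u]_{Q^1}-[u]_{Q^0}=(1-\theta)\int_0^1[Du]_{Q^t}(b-a)\,dt.
$$
The left side differs from $u(b)-u(a)$ by at most $CL\theta\ell(Q)$. The cubes $R$ meeting $\partial Q^t$ fill a fraction at most $C\rho/(\theta\ell(Q))=C\theta$ of $Q^t$. So $[Du]_{Q^t}$ differs from $\sum_R|R\cap Q^t||Q^t|^{-1}[Du]_R$ by at most $CL\theta$. Take $p_R=\int_0^1|R\cap Q^t||Q^t|^{-1}dt$.
\end{proof}

Let $S$ be a cube and let $r:S\to[0,\ell(S)/2]$ be $\theta$-Lipschitz, with $\theta\leq1/(2\sqrt d)$. The \emph{Whitney family} $\cW$ of $r$ consists of the maximal dyadic subcubes $W$ of $S$ with $\ell(W)\leq\min_Wr$. They do not overlap, and their union is $\{r>0\}$. Maximality gives
\begin{equation}\label{whit}
\ell(W)\leq r\leq3\ell(W)\quad\text{on }W.
\end{equation}
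We regard each point of $\{r=0\}$ as a cube of side $0$, and let $\cW^*$ be the family $\cW$ together with these points. Distinct $V,W\in\cW^*$ satisfy
\begin{equation}\label{sep}
\|z_V-z_W\|_\infty\geq\tfrac12(\ell(V)+\ell(W)).
\end{equation}

\section{Proofs of Theorems \ref{euclid} and \ref{lusin}}\label{secE}

In this section $m\geq1$. We show that one diffeomorphism straightens a map into $\R^n$ almost everywhere outside the cubes on which the map degenerates.

\begin{proposition}\label{one}
Let $h:Q_0\to\R^n$ be $1$-Lipschitz and let $0<\eps,\sigma,s\leq1/2$. There are a family $\cB$ of nonoverlapping dyadic cubes, a compact set $K\subset Q_0$, and a $\Lambda$-bi-Lipschitz $C^1$-diffeomorphism $G$ of $\R^d$ such that:
\begin{itemize}
\item[(i)] every $S\in\cB$ has $\ell(S)\leq s$, $\sigma_n([Dh]_S)<\sigma$ and $|h(S)|\leq C\sigma\ell(S)^n$;
\item[(ii)] $|Q_0\setminus(K\cup\bigcup\cB)|<\eps$;
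\item[(iii)] $P\circ G=h$ on $K$, and $\log\Lambda\leq\big(\frac{\log(1/s)}{\sigma\eps}\big)^C$.
\end{itemize}
\end{proposition}

Let $\tau$ be the power of $2$ with $c_0\sigma/2<\tau\leq c_0\sigma$, and let $\theta=\tau^2$. The small constant $c_0$ is chosen after the constant $C_1=C_1(n,m)$ below. Call a set $E\subset S$ \emph{$N$-straight in the cube $S$} if there is a chain $\mathrm{id}=\phi_0,\dots,\phi_N$ on $E$ with
$$
|\phi_i(x)-z_S|\leq\ell(S)/\theta\quad\text{and}\quad P(\phi_N(x)-z_S)=h(x)-h(z_S)
$$
for all $x\in E$ and all $i$. The next lemma is the inductive step.

\begin{lemma}\label{glue}
Let $r:S\to[0,\ell(S)/2]$ be $\theta$-Lipschitz, with Whitney family $\cW$. Suppose there are a linear map $A:\R^d\to\R^n$ with $\|A\|\leq1$ and $\sigma_n(A)\geq\sigma$, and a $C_1\tau$-Lipschitz map $u:S\to\R^n$, such that
\begin{equation}\label{approx}
|h-A-u|\leq C_1r/\tau\quad\text{on }S.
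\end{equation}
Let $0<\eta\leq1/2$, and let $E_W\subset(1-\eta)W$ be $N$-straight in $W$ for each $W\in\cW$. Then $\{r=0\}\cup\bigcup_WE_W$ is $(N+N_1)$-straight in $S$, where $N_1=\lceil(\tau\eta)^{-C}\rceil$.
\end{lemma}

\begin{proof}
After translating and rescaling, $\ell(S)=1$, $z_S=0$ and $h(0)=0$. Then $|u|\leq C/\tau$. For a point $W\in\cW^*\setminus\cW$ let $E_W=W$, with the constant chain. For distinct $V,W\in\cW^*$ write
$$
\Delta=|z_V-z_W|,\qquad\ell=\max\{\ell(V),\ell(W)\}.
$$
By \eqref{sep}, $\ell\leq2\Delta$. Call $V$ and $W$ \emph{close} if $\Delta\leq\ell/(2\theta)$. In that case $r\geq\ell/2$ at both centers, so by \eqref{whit} both cubes have side at least $\ell/6$. Hence each cube is close to at most $M=C\theta^{-d}$ others. Put
$$
\mu=\frac{\sigma}{100M},\qquad\lambda=\frac{\kappa\mu\theta}{16}.
$$

We first decide how the centers will move. Complete $A$ to a square matrix $\bar A$ by adding $m$ rows that form an orthonormal basis of $\ker A$. Since $m\geq1$, we can arrange that $\det\bar A>0$. The singular values of $\bar A$ lie in $[\sigma,1]$. Write $\bar A=e^Y\Sigma$, where $Y$ is skew-symmetric, $\|Y\|\leq4$, and $\Sigma$ is positive definite. The matrices $\bar A_t=e^{tY}((1-t)I+t\Sigma)$ join $I$ to $\bar A$. Their singular values lie in $[\sigma,1]$, and their $t$-derivative is bounded by $C$. For numbers $b_W\in[0,\sigma\ell(W)/8]$, set
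$$
p_W(t)=\bar A_tz_W+t\,(u(z_W),0)+t\,b_We_d.
$$
If $C_1\tau\leq\sigma/4$, then
\begin{equation}\label{centers}
|p_V(t)-p_W(t)|\geq\sigma\Delta/2,\qquad|\dot p_V(t)-\dot p_W(t)|\leq C\Delta.
\end{equation}
Enumerate $\cW$ and choose the $b_W$ one at a time so that
\begin{equation}\label{heights}
|(p_V(1)-p_W(1))\cdot e_d|\geq\mu\ell\quad\text{whenever $V$ and $W$ are close.}
\end{equation}
This is possible because the earlier cubes exclude a set of values of $b_W$ of measure at most $12\mu M\ell(W)<\sigma\ell(W)/8$.

We build the chain in four steps. In the formulas, $x\in E_W$. In the estimates, the second point $x'$ lies either in $E_W$ or in $E_V$ with $V\neq W$.

\emph{Step 1: shrink the cubes.} Let $\psi_t(x)=z_W+\lambda^t(x-z_W)$. Within one cube, \eqref{speed} holds with $L=|\log\lambda|$. Points from different cubes stay at distance at least $\eta\Delta/\sqrt d$, by \eqref{sep}. Their velocities differ by at most $C|\log\lambda|\Delta$. So \eqref{speed} holds with $L=C|\log\lambda|/\eta$.

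\emph{Step 2: run the given chains simultaneously.} Let $\phi_i^W$ be the chain on $E_W$, and consider the maps $x\mapsto z_W+\lambda(\phi_i^W(x)-z_W)$, $0\leq i\leq N$. Within one cube they satisfy the chain condition. The image of $x$ stays within $\kappa\mu\ell(W)/16$ of $z_W$. So points from different cubes stay at distance at least $\Delta/2$, while their increments differ by at most $\kappa\mu\ell/4\leq\kappa\Delta/2$. Thus these maps form a chain. Its last term has the form $z_W+\xi(x)$, where
$$
|\xi(x)|\leq\mu\ell(W)/16,\qquad P\xi(x)=\lambda(h(x)-h(z_W)).
$$

\emph{Step 3: move the centers.} Let $\psi_t(x)=p_W(t)+\xi(x)$. This translates each piece. By \eqref{centers}, points from different cubes stay at distance at least $\sigma\Delta/4$, and \eqref{speed} holds with $L=C/\sigma$.

\emph{Step 4: correct the first $n$ coordinates.} Let
$$
\psi_t(x)=p_W(1)+\xi(x)+t(\omega(x),0),\qquad\omega(x)=h(x)-Pp_W(1)-P\xi(x).
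$$
Since $Pe_d=0$, we have $Pp_W(1)=Az_W+u(z_W)$. So \eqref{approx} and \eqref{whit} give $|\omega(x)|\leq C\ell(W)/\tau$. There are three cases.

If $x'\in E_W$, then $\omega(x)-\omega(x')=(\lambda^{-1}-1)P(\xi(x)-\xi(x'))$. Also $P(\psi_t(x)-\psi_t(x'))$ equals $P(\xi(x)-\xi(x'))$ times a factor that is at least $1$. So \eqref{speed} holds with $L=1/\lambda$.

If $V$ and $W$ are close, then by \eqref{heights} the last coordinates of $\psi_t(x)$ and $\psi_t(x')$ differ by at least $\mu\ell/2$. So \eqref{speed} holds with $L=C/(\tau\mu)$.

If $V$ and $W$ are not close, then $\ell<2\theta\Delta$. Hence $|\omega(x)-\omega(x')|\leq C\tau\Delta\leq\sigma\Delta/8$ for small $c_0$. The two points stay at distance at least $\sigma\Delta/8$, and \eqref{speed} holds with $L=1$.

By Lemma~\ref{chain}(b), Steps 1, 3 and 4 give chains of total length at most $(\tau\eta)^{-C}$. All the maps take values in $B(0,C/\tau)\subset B(0,1/\theta)$, and the final map satisfies $P\psi_1=h$.
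\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
Write $A_S=[Dh]_S$ and $\theta=2^{-k}$. Call a dyadic cube $S$ \emph{flat} if $|A_R-A_S|\leq\tau$ for all $R\in\cD_k(S)$. We assign to each dyadic cube $S$ a family of successors.

\emph{Type I: $\sigma_n(A_S)\geq\sigma$.} Let $\cM$ be the family of dyadic cubes $R\subset S$ with $|A_R-A_S|>\tau$. Put
$$
r_R(x)=\ell(R)-\theta\dist(x,R),\qquad r=\max\Big\{0,\ \sup_{R\in\cM}r_R\Big\}.
$$
The successors of $S$ are the cubes of the Whitney family $\cW$ of $r$.

We check \eqref{approx} with $A=A_S$. Let $v=h-A_S$. We claim that
\begin{equation}\label{almost}
|v(x)-v(z)|\leq C\tau|x-z|+Cr(x)/\tau\quad\text{for }x,z\in S.
\end{equation}
Let $x\neq z$ and $t=r(x)+\theta\sqrt d\,|x-z|$. The claim is trivial if $4t>\ell(S)$. Otherwise pick $\rho=2^{-j}\ell(S)\in(2t,4t]$. There is a cube $Q\subset S$ that contains $x$ and $z$, is a union of cubes of $\cD_j(S)$, and has $\ell(Q)\leq|x-z|+2\rho$. None of these cubes belongs to $\cM$. Otherwise $r(x)\geq\rho-\theta\sqrt d\,\ell(Q)$, which gives $t\geq\rho/2$. So Lemma~\ref{tube} yields
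$$
|v(x)-v(z)|\leq\tau|x-z|+C\sqrt{\rho(|x-z|+2\rho)}\leq2\tau|x-z|+C\rho/\tau,
$$
and \eqref{almost} follows. Now $u_i(x)=\inf_{z\in S}(v_i(z)+C\tau|x-z|)$ defines a map $u$ that satisfies \eqref{approx} for a suitable $C_1(n,m)$.

\emph{Type II: $\sigma_n(A_S)<\sigma$, $\ell(S)\leq s$, and $S$ is flat.} There are no successors. Choose a unit vector $e$ with $|A_S^Te|<\sigma$. By Lemma~\ref{tube}, $e\cdot h$ oscillates by at most $C\sigma\ell(S)$ on $S$. Hence $|h(S)|\leq C\sigma\ell(S)^n$.

\emph{Type III: all other cubes.} Take $r\equiv\ell(S)/2$, so that the successors are the $2^d$ children of $S$. Then \eqref{approx} holds with $A=P$ and a constant $u$.

Start from $Q_0$ and pass repeatedly to successors. This produces a tree $\mathcal T$ of cubes. Let $\cB$ be its cubes of Type II; they satisfy (i). We claim that
\begin{equation}\label{pack}
\sum_{S\in\mathcal T}|S|\leq T:=\tau^{-C}\log(1/s).
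\end{equation}
Put $e(S)=\int_S|Dh-A_S|^2$. For nonoverlapping cubes $W\subset S$, orthogonality gives
\begin{equation}\label{orth}
\sum_W|W||A_W-A_S|^2\leq e(S)-\sum_We(W).
\end{equation}
If $S$ is not flat, then $e(S)-\sum_{R\in\cD_k(S)}e(R)\geq\theta^d\tau^2|S|$. Summing over all dyadic cubes, we see that the nonflat cubes have total volume at most $k\theta^{-d}\tau^{-2}e(Q_0)$. The cubes of side greater than $s$ have total volume at most $C\log(1/s)$. This bounds the total volume of the successors of cubes of Type III.

Let $S$ be of Type I and let $r(x)>0$. Choose $R\in\cM$ of largest side with $r_R(x)>0$. We show that $R\in\cW$. If not, then $R$ lies in a larger cube of $\cW$, because $r\geq\ell(R)$ on $R$. So $r\geq2\ell(R)$ at the point $x'\in R$ nearest to $x$, and some $R'\in\cM$ has $r_{R'}(x')>\ell(R)$. Then $\ell(R')>\ell(R)$ and $r_{R'}(x)>r_R(x)>0$, a contradiction.

Thus $\{r>0\}$ is covered by the $\ell(W)/\theta$-neighborhoods of the cubes $W\in\cW\cap\cM$. By \eqref{orth},
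$$
\sum_{W\in\cW}|W|\leq C\theta^{-d}\sum_{W\in\cW\cap\cM}|W|\leq C\theta^{-d}\tau^{-2}\Big(e(S)-\sum_{W\in\cW}e(W)\Big).
$$
The differences on the right are nonnegative for cubes of every type, and they telescope over $\mathcal T$. Since $e(Q_0)\leq n$, this proves \eqref{pack}.

Let $g=\lceil4T/\eps\rceil$ and $\eta=\eps/(4dT)$. The volumes of the generations of $\mathcal T$ do not increase, so generation $g$ has volume at most $\eps/4$. Put $E_S=\emptyset$ if $S$ is in generation $g$ or in $\cB$. For the other cubes of earlier generations define, working upwards,
$$
E_S=\{r=0\}\cup\bigcup_{W\in\cW}\big(E_W\cap(1-\eta)W\big).
$$
By Lemma~\ref{glue}, $E_{Q_0}$ is $gN_1$-straight in $Q_0$. A point of $Q_0\setminus E_{Q_0}$ lies in a cube of $\cB$, in a cube of generation $g$, or in $W\setminus(1-\eta)W$ for some $W\in\mathcal T$. The last two possibilities account for measure at most $\eps/4+d\eta T=\eps/2$.

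Apply Lemma~\ref{chain}(a), compose with a translation, and pass to a compact subset. This gives $K$ and $G$ satisfying (ii) and (iii), with $\Lambda=2^{gN_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Apply Proposition~\ref{one} with $h=f$, $s=1/2$ and $\sigma=\eps=c\gamma$. The cubes of $\cB$ contribute at most $C\sigma$ to the content. The rest of $Q_0\setminus K$ can be covered by dyadic cubes of total volume less than $\eps$. These contribute at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lusin}]
Let $\{p_i\}_{i\geq1}$ be dense in $f(A)$, and let $\varphi_i=d_X(\cdot,p_i)-d_X(p_1,p_i)$. The map $(\varphi_i)_i$ embeds $f(A)$ isometrically in $\ell^\infty$. Extend each $\varphi_i\circ f$ to a function $f_i$ on $\R^d$ with the same Lipschitz constant. By \cite[Lemma~3.3 and Remark~3.5]{HZ}, the gradients $Df_i(x)$ span a space of dimension at least $n$ at almost every $x\in A$ with $\Theta^{*n}(f,x)>0$.

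Take independent random variables $\xi_{ki}$, uniform on $[0,1]$. For $1\leq k\leq n$ put
$$
\pi_k=n^{-1/2}\sum_i2^{-i}\xi_{ki}\varphi_i,\qquad h_k=n^{-1/2}\sum_i2^{-i}\xi_{ki}f_i.
$$
Then $\pi$ is $1$-Lipschitz and $h=\pi\circ f$ on $A$. Fix a point $x$ as above. Any subspace of dimension less than $n$ misses some $Df_i(x)$, so it contains $Dh_k(x)$ with probability zero. Hence $Dh(x)$ has rank $n$ almost surely. By Fubini's theorem we can fix $\xi$ so that $Dh$ has rank $n$ at almost every such $x$.

After discarding a small part of $E$ and rescaling, we may assume that $E\subset Q_0$ and that $h$ is $1$-Lipschitz. Consider the points of $E$ that lie in a dyadic cube $S$ with $\ell(S)\leq s$ and $\sigma_n([Dh]_S)<s$. By the Lebesgue differentiation theorem, their measure tends to $0$ with $s$. Apply Proposition~\ref{one} with $\sigma=s$ small, and take a large compact subset of $K\cap E$.
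\end{proof}

\section{Proof of Theorem \ref{main} for $m\geq1$}\label{secM}

It remains to choose $\pi$ so that $\pi\circ f$ keeps a fixed proportion of the content of $f$. The first two lemmata hold for all $m\geq0$.

Let $\{p_i\}$ be dense in $f(Q_0)$ and let $f_i=d_X(f(\cdot),p_i)$. Then $d_X(f(x),f(z))=\sup_i|f_i(x)-f_i(z)|$. For a dyadic cube $Q$, define the seminorm
$$
\|v\|_Q=\sup_i|[Df_i]_Qv|\leq|v|.
$$
Call $Q$ \emph{$\beta$-good} if
$$
\big|d_X(f(x),f(z))-\|x-z\|_Q\big|\leq\beta\ell(Q)\quad\text{for all }x,z\in Q.
$$

\begin{lemma}\label{qmd}
For $0<\beta\leq1/2$, the dyadic cubes that are not $\beta$-good have total volume at most $\beta^{-C}$.
\end{lemma}

\begin{proof}
Choose $\theta=2^{-k}\simeq\beta^2$ so that the error in Lemma~\ref{tube}, with $L=1$ and $\rho=\theta\ell(Q)$, is at most $\beta\ell(Q)/2$. Let $\eta=\beta\theta^d/(4\sqrt d)$. We show that $Q$ is $\beta$-good if
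\begin{equation}\label{stable}
\|v\|_R\leq\|v\|_Q+\eta|v|\quad\text{for all $v\in\R^d$ and }R\in\cD_k(Q).
\end{equation}
Let $v=x-z$. The upper bound for $d_X(f(x),f(z))$ follows by applying Lemma~\ref{tube} to each $f_i$. For the lower bound, choose $i$ and a sign with $\pm[Df_i]_Qv\geq\|v\|_Q-\eta|v|$. This number is the mean of the $\theta^{-d}$ numbers $\pm[Df_i]_Rv$, each of which is at most $\|v\|_Q+\eta|v|$. So each of them is at least $\|v\|_Q-2\theta^{-d}\eta|v|\geq\|v\|_Q-\beta\ell(Q)/2$. Apply Lemma~\ref{tube} again.

Put $\mathcal E(Q)=|Q|\int_{|v|\leq2}\|v\|_Q^2\,dv$. Since $\|v\|_Q$ is at most the mean of $\|v\|_R$ over $R\in\cD_k(Q)$,
$$
\sum_R\mathcal E(R)-\mathcal E(Q)\geq\sum_R|R|\int_{|v|\leq2}(\|v\|_R-\|v\|_Q)^2\,dv.
$$
If \eqref{stable} fails, then for some $R$ we have $\|v\|_R-\|v\|_Q>\eta/2$ on a ball of radius $\eta/4$ centered at a unit vector. The right side is then at least $c\theta^d\eta^{d+2}|Q|$. The sum of the left sides over all dyadic $Q$ telescopes to at most $Ck$.
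\end{proof}

By John's theorem there are an orthonormal basis $v_1,\dots,v_d$ and numbers $\sqrt d\geq\lambda_1\geq\dots\geq\lambda_d\geq0$ such that
$$
\|v\|_Q^2\leq\sum_i\lambda_i^2(v\cdot v_i)^2\leq d\,\|v\|_Q^2.
$$
Put $J_Q=\lambda_1\cdots\lambda_n$. If $J_Q>0$ and $s>0$, define
$$
L_Qa=\sum_{i\leq n}\frac{a_i}{\lambda_i}v_i\quad(a\in\R^n),\qquad\Omega_Q=L_Q([-s,s]^n).
$$
Then $|a|/\sqrt d\leq\|L_Qa\|_Q\leq|a|$. The set $\Omega_Q$ is an $n$-dimensional box. Its edges have lengths between $2s/\sqrt d$ and $Cs/J_Q$, and $\cH^n(\Omega_Q)=(2s)^n/J_Q$.

\begin{lemma}\label{local}
Let $Q$ be $\beta$-good.
\begin{itemize}
\item[(a)] $\cH^n_\infty(f(Q))\leq C(J_Q+\beta)\ell(Q)^n$.
\item[(b)] If $J_Q>0$ and $x+\Omega_Q\subset Q$, there is a map $\psi^x:X\to[-s,s]^n$ with $1$-Lipschitz components such that
$$
\big\|\psi^x(f(x+L_Qa))-a/\sqrt d\big\|_\infty\leq\beta\ell(Q)\quad\text{for }a\in[-s,s]^n.
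$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t=\max\{\lambda_n,\beta\}$. For each $i<n$ with $\lambda_i>t$, cut $Q$ by hyperplanes orthogonal to $v_i$ and $t\ell(Q)/\lambda_i$ apart. There are at most $C\prod_{i<n}\max\{1,\lambda_i/t\}$ pieces, and the image of each has diameter at most $Ct\ell(Q)$. So $\cH^n_\infty(f(Q))\leq C\ell(Q)^n\,t\prod_{i<n}\max\{t,\lambda_i\}$. This gives (a) for both values of $t$.

(b) Let $\psi_i^x(p)$ be the smaller of $s$ and
$$
\min_{a\in[-s,s]^n}\Big(a_i/\sqrt d+d_X(p,f(x+L_Qa))\Big).
$$
The estimate follows from $d_X(f(x+L_Qa),f(x+L_Qa'))\geq|a-a'|/\sqrt d-\beta\ell(Q)$.
\end{proof}

The maps $\psi^x$ are incompatible for different $x$. We will find a scale at which the relevant part of $X$ is doubling. At that scale a single random map imitates any given $\psi^x$ with probability at least $c$.

\begin{proof}[Proof of Theorem~\ref{main} for $m\geq1$]
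Put $\gamma=1/(20\sqrt d)$, and let $b$ be the least integer with $2^b\geq2/\gamma$. Fix a finite set $\mathcal N\subset[-1,1]^n$ such that every point of $[-1,1]^n$ is within $\gamma$ of it. Put $\alpha=2^{-d-3}/\#\mathcal N$. These quantities depend only on $n$ and $m$.

Let $c_1$ be a small constant, fixed in Step 2. Choose $k_1$ with $c_1\delta/2<2^{-k_1}\leq c_1\delta$, and put
$$
\beta=\gamma2^{-k_1},\qquad s_j=2^{-j-k_1}.
$$
Let $k_2$ be the least integer with $\sqrt d\,2^{-k_2}\leq\beta$. Let $N=\lceil\delta^{-C_2}\rceil$, where $C_2$ is a large constant.

\emph{Step 1: choice of the scale.} We first construct a Frostman measure. For a dyadic cube $Q$, let $\omega(Q)$ be the infimum of $\sum\cH^n_\infty(f(Q_i))\ell(Q_i)^m$ over finite partitions of $Q$ into dyadic cubes. Then $\omega(Q_0)\geq\delta$, and $\omega(Q)$ is at most the sum of $\omega$ over the children of $Q$. So we can distribute the mass $\delta$ down the dyadic tree to level $N+k_2$, giving each $Q$ at most $\omega(Q)$. At that level we spread it uniformly. We obtain a measure $\nu=w\,dx$ with $\nu(Q_0)=\delta$ and
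\begin{equation}\label{frost}
\nu(Q)\leq\cH^n_\infty(f(Q))\ell(Q)^m\quad\text{for }Q\in\cD_j,\ j\leq N+k_2.
\end{equation}
In particular $w\leq C$. Let $w_j$ be the function equal to $[w]_Q$ on each $Q\in\cD_j$. Orthogonality gives
\begin{equation}\label{mart}
\sum_{j=1}^N\|w_{j+k_2}-w_j\|_2^2\leq Ck_2.
\end{equation}

Let $\mu$ be the image under $f$ of Lebesgue measure on $Q_0$. For $p\in f(Q_0)$ and $0<t\leq1$ we have $ct^d\leq\mu(B(p,t))\leq1$. Telescoping gives
$$
\sum_{j=1}^N\log\frac{\mu(B(p,2^bs_j))}{\mu(B(p,2^{-b}s_j))}\leq2b\log\frac1{\mu(B(p,2^{-b}s_N))}\leq C(N+k_1)\leq CN.
$$
Define the Borel sets
$$
X_j=\{p\in f(Q_0):\ \mu(B(p,2^bs_j))\leq M\mu(B(p,2^{-b}s_j))\}.
$$
We can fix $M=M(n,m)$ so that every $p\in f(Q_0)$ lies outside $X_j$ for at most $\alpha N/3$ indices $j\leq N$.

Now consider the three quantities
\begin{equation}\label{three}
\nu(Q_0\setminus f^{-1}(X_j)),\qquad\|w_{j+k_2}-w_j\|_1,\qquad\sum_{Q\in\cD_j\text{ not $\beta$-good}}\nu(Q).
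\end{equation}
Their means over $1\leq j\leq N$ are at most $\alpha\delta/3$, $C\sqrt{k_2/N}$ and $C\beta^{-C}/N$ respectively, by the choice of $M$, by \eqref{mart}, and by Lemma~\ref{qmd}. If $C_2$ is large, there is therefore an index $j\leq N$ for which their sum is at most $\alpha\delta$. Fix this $j$ and put $s=s_j$. Cubes $Q\in\cD_j$ have $\beta\ell(Q)=\gamma s$, and cubes of $\cD_{j+k_2}$ have diameter at most $\gamma s$.

\emph{Step 2: choice of the cubes.} Let $Z$ be the union of the cubes of $\cD_{j+k_2}$ that do not meet $f^{-1}(X_j)$. By \eqref{three},
$$
\sum_{Q\in\cD_j}\nu(Q)\frac{|Z\cap Q|}{|Q|}=\int_Zw_j\leq\nu(Z)+\|w_{j+k_2}-w_j\|_1\leq\alpha\delta.
$$
Let $\cG$ consist of the $\beta$-good cubes $Q\in\cD_j$ with $|Z\cap Q|\leq4\alpha|Q|$ and $\nu(Q)\geq\delta|Q|/4$. Each of these three conditions excludes $\nu$-measure at most $\delta/4$, so $\sum_{\cG}\nu(Q)\geq\delta/4$.

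For $Q\in\cG$, Lemma~\ref{local}(a) and \eqref{frost} give $\nu(Q)\leq C(J_Q+\beta)|Q|$. If $c_1$ is small, the term $\beta$ can be absorbed. So, with $c$ independent of $c_1$,
\begin{equation}\label{Jsum}
J_Q\geq c\delta\quad\text{for }Q\in\cG,\qquad\sum_{Q\in\cG}J_Q|Q|\geq c\delta.
\end{equation}
Thus $\diam\Omega_Q\leq Cs/\delta\leq Cc_1\ell(Q)$. We fix $c_1$ so that $x+\Omega_Q$ lies in the interior of $Q$ for every $x\in\frac12Q$.

Let $E_Q$ be the set of $x\in\frac12Q$ such that $x+sL_Qa\notin Z$ for all $a\in\mathcal N$. Then
$$
|E_Q|\geq(2^{-d}-4\alpha\#\mathcal N)|Q|=2^{-d-1}|Q|.
$$
For $x\in E_Q$, every point of $f(x+\Omega_Q)$ is within $2\gamma s$ of one of the points $f(x+sL_Qa)$, $a\in\mathcal N$. Hence it is within $3\gamma s$ of $X_j$.

\emph{Step 3: choice of $\pi$.} Let $Y$ be a maximal $\gamma s$-separated subset of $X_j$. It is finite, since $f(Q_0)$ is compact. A ball of radius $(\sqrt n+3)s$ contains at most $M$ points of $Y$. Indeed, among these points choose $q$ with $\mu(B(q,2^{-b}s))$ smallest. The balls of radius $2^{-b}s$ about all of the points are disjoint and lie in $B(q,2^bs)$, and $q\in X_j$.

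Let $\xi_i(q)$, for $q\in Y$ and $1\leq i\leq n$, be independent and uniform on $[-s,s]$. Put
$$
\pi_i(p)=\min\Big\{s,\ \min_{q\in Y}\big(\xi_i(q)+d_X(p,q)\big)\Big\},\qquad\pi=n^{-1/2}(\pi_1,\dots,\pi_n).
$$
The maps $\pi$ and $h=\pi\circ f$ are $1$-Lipschitz.

Fix $Q\in\cG$ and $x\in E_Q$. With probability at least $(\gamma/2)^{nM}$,
\begin{equation}\label{event}
|\xi_i(q)-\psi^x_i(q)|\leq\gamma s\quad\text{for all $i$ and all }q\in Y\cap B(f(x),(\sqrt n+3)s).
\end{equation}
Assume \eqref{event}, and let $p\in f(x+\Omega_Q)$. Then $d_X(p,f(x))\leq(\sqrt n+1)s$ and $\dist(p,Y)\leq4\gamma s$. Using the point of $Y$ nearest to $p$, we get $\pi_i(p)\leq\psi^x_i(p)+9\gamma s$. On the other hand, $\xi_i(q)+d_X(p,q)$ is at least $s$ when $d_X(p,q)\geq2s$. For the other $q$ it is at least $\psi^x_i(p)-\gamma s$, by \eqref{event}. So $|\pi_i(p)-\psi_i^x(p)|\leq9\gamma s$, and Lemma~\ref{local}(b) gives
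$$
\big\|\sqrt{nd}\;h(x+L_Qa)-a\big\|_\infty\leq10\gamma s\sqrt d=s/2\quad\text{for }a\in[-s,s]^n.
$$
By degree theory, $\sqrt{nd}\;h(x+\Omega_Q)$ contains $(-s/2,s/2)^n$. Thus $|h(x+\Omega_Q)|\geq cs^n$ with probability at least $c$.

The quantity $|h(x+\Omega_Q)|$ is upper semicontinuous in $(x,\xi)$. Taking expectations and using \eqref{Jsum}, we can fix $\xi$ so that
\begin{equation}\label{I}
I:=\sum_{Q\in\cG}\frac1{\cH^n(\Omega_Q)}\int_{\frac12Q}|h(x+\Omega_Q)|\,dx\geq c_2\delta,\qquad c_2=c_2(n,m)>0.
\end{equation}

\emph{Step 4: conclusion.} Apply Proposition~\ref{one} to $h$ with this $s$ and with $\sigma=\eps=c_3\delta$. Let $D=\bigcup\cB$. Let $Q\in\cG$ and $x\in\frac12Q$. A cube of $\cB$ that meets $x+\Omega_Q$ is contained in $Q$, so
$$
|h(x+\Omega_Q)|\leq\cH^n((x+\Omega_Q)\setminus D)+C\sigma\sum_{S\in\cB,\ S\subset Q}\ell(S)^n\chi_{S-\Omega_Q}(x).
$$
We have $\ell(S)\leq s$, and the edges of $\Omega_Q$ have length at least $2s/\sqrt d$. Hence $|S-\Omega_Q|\leq C\ell(S)^m\cH^n(\Omega_Q)$. Integrating in $x$ and summing over $Q$ gives
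$$
I\leq|Q_0\setminus D|+C\sigma\leq|K|+\eps+C\sigma.
$$
For small $c_3$, \eqref{I} yields $|K|\geq c_2\delta/2$. Finally, $\log(1/s)\leq N+k_1\leq\delta^{-C}$, so $\log\Lambda\leq\delta^{-C}$. The identity $P\circ G=\pi\circ f$ on $K$ is \eqref{chart}.
\end{proof}

\section{Proof of Theorem \ref{main} for $m=0$}\label{secZ}

Now $d=n$, and there are no spare coordinates with which to separate the sheets of $f$. Instead we select one sheet. For signed measures $T,T'$ with finite support and equal total mass, let
$$
\|T-T'\|=\sup\{T(\varphi)-T'(\varphi):\ \varphi\text{ is $1$-Lipschitz}\}.
$$

\begin{lemma}\label{select}
Let $Y$ be a measurable subset of a unit cube $U\subset\R^n$. For $y\in Y$, let $T_y$ be an integer-valued measure on $[-1,1]^n$ with finite support, total mass $1$, and total variation at most $N$. Suppose that $\|T_y-T_{y'}\|\leq\Gamma|y-y'|$, where $\Gamma\geq1$. Then there are a measurable set $Y'\subset Y$ with $|Y\setminus Y'|\leq1/4$ and a $\Gamma(CN^2)^N$-Lipschitz map $a:Y'\to\R^n$ such that $a(y)$ is an atom of $T_y$.
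\end{lemma}

\begin{proof}
Put $\eta=1/(4nN)$. Suppose that every $T_y$ has at most $k$ atoms, where $k\geq2$. After removing measure at most $n\eta$ from $Y$, we will construct measures $T'_y$ with at most $k-1$ atoms, all of which are atoms of $T_y$. They will satisfy the hypotheses with $CN\Gamma/\eta$ in place of $\Gamma$. After at most $N$ such steps we are left with Dirac masses, which proves the lemma.

Let $\rho(y)$ be the least distance between two atoms of $T_y$ if there are exactly $k$ atoms, and let $\rho(y)=0$ otherwise. Suppose that $\eps:=\|T_y-T_{y'}\|<\rho/10$, where $\rho=\rho(y)$. Let $a$ be an atom of $T_y$. Testing with $(t-|\cdot-a|)_+$ for $\eps<t\leq\rho$ shows that $T_{y'}$ has an atom within $\eps$ of $a$. Since $T_{y'}$ has at most $k$ atoms, this matches the atoms of the two measures bijectively. Testing with $\min\{\rho/3,(2\rho/3-|\cdot-a|)_+\}$ shows that matched atoms have equal weights. In particular $|\rho(y)-\rho(y')|\leq2\eps$. If instead both $\rho(y)$ and $\rho(y')$ are at most $10\eps$, then so is their difference. Hence $\rho$ is $10\Gamma$-Lipschitz.

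Extend $\rho/(1000\sqrt n\,\Gamma)$ to a $1/(100\sqrt n)$-Lipschitz function $r:U\to[0,1/2]$. Let $\cW$ be its Whitney family. On $Y\cap\{r=0\}$ put $T'_y=T_y$.

If $W\in\cW$ meets $Y$, fix $y_0\in W\cap Y$. By \eqref{whit}, $\|T_y-T_{y'}\|\leq\rho(y)/1000$ for all $y,y'\in W\cap Y$. Let $a(y)$ and $b(y)$ be the atoms of $T_y$ matched with a fixed closest pair of atoms of $T_{y_0}$. The distance from $a(y)$ to $a(y')$ is at most $\rho(y_0)/500$, so these two atoms are matched with each other. The same holds for $b$. Thus $a$ and $b$ are $\Gamma$-Lipschitz on $W\cap Y$, and the weight of $a(y)$ is constant there.

Obtain $T'_y$ from $T_y$ by moving the weight of $a(y)$ to $b(y)$. This does not increase the total variation. On $W\cap Y$ the map $y\mapsto T'_y$ is $3N\Gamma$-Lipschitz, and
$$
\|T_y'-T_y\|\leq2N\rho(y_0)\leq CN\Gamma\ell(W).
$$
Remove all the sets $W\setminus(1-\eta)W$; their total measure is at most $n\eta$. By \eqref{sep}, remaining points from distinct $V,W\in\cW^*$ are at least $\eta(\ell(V)+\ell(W))/2$ apart. So $y\mapsto T'_y$ is $CN\Gamma/\eta$-Lipschitz on what remains.
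\end{proof}

\begin{lemma}\label{section}
Let $g:[-1,1]^n\to\R^n$ be $L$-Lipschitz, where $L\geq2$, and suppose that $\|g(a)-a\|_\infty\leq1/2$ for all $a$. Then there is a compact set $K$ such that $|g(K)|\geq1/2$ and
$$
|a-a'|\leq\exp(L^C)\,|g(a)-g(a')|\quad\text{for }a,a'\in K.
$$
\end{lemma}

\begin{proof}
Let $U=(-1/2,1/2)^n$. The boundary of $[-1,1]^n$ is mapped outside $U$, and $g$ has degree $1$ over $U$. For almost every $y\in U$, the measure
$$
T_y=\sum_{a\in g^{-1}(y)}\sgn\det Dg(a)\,\delta_a
$$
is well defined, has finite support, and has total mass $1$. By the area formula, the integral over $U$ of its total variation is at most $(2L)^n$.

Let $\varphi\in C^1(\R^n)$ be $1$-Lipschitz, and let $\zeta\in C_c^\infty(U)$. Write $D_i(u)$ for the Jacobian determinant of the map obtained from $g$ by replacing the $i$th component with $u$. Since $\varphi\cdot(\zeta\circ g)$ has compact support in $(-1,1)^n$, we have $\int D_i(\varphi\cdot(\zeta\circ g))=0$. The area formula now gives
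$$
\int_UT_y(\varphi)\,\partial_i\zeta(y)\,dy=\int\varphi\,D_i(\zeta\circ g)=-\int(\zeta\circ g)\,D_i(\varphi).
$$
So $y\mapsto T_y(\varphi)$ is a $BV$ function on $U$. Its variation measure is at most $CL^{n-1}\mu$, where $\mu$ is the image under $g$ of Lebesgue measure on $[-1,1]^n$.

At Lebesgue points, a $BV$ function $u$ on a cube satisfies
$$
|u(y)-u(y')|\leq C|y-y'|\big(\mathsf M|Du|(y)+\mathsf M|Du|(y')\big),
$$
where $\mathsf M$ is the Hardy--Littlewood maximal operator; see, for example, \cite[Section~7]{AK}. Apply this to a countable dense family of functions $\varphi$, and use the weak type estimate for $\mathsf M\mu$. We obtain a set $Y\subset U$ with $|Y|\geq3/4$ on which the hypotheses of Lemma~\ref{select} hold, with $\Gamma=CL^{n-1}$ and $N\leq CL^n$. The resulting map $a$ satisfies $g(a(y))=y$. Let $K$ be the closure of $a(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $m=0$]
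The hypothesis gives $\cH^n_\infty(f(Q_0))\geq\delta$. Let $c_1$ be small and let $c_2$ be much smaller. Choose $k$ with $c_2\delta^2/2<2^{-k}\leq c_2\delta^2$, and put $\beta=2^{-k}/(2\sqrt n)$. By Lemma~\ref{qmd}, there is $j\leq\delta^{-C}$ such that the cubes of $\cD_j$ that are not $\beta$-good have total volume at most $c_1\delta$. Put $s=2^{-j-k}$.

Let $E$ be the set of points $x$ that lie in a $\beta$-good cube $Q\in\cD_j$ with $J_Q\geq c_1\delta$ and $x+\Omega_Q\subset Q$. The last condition excludes a set of measure at most $C2^{-k}/(c_1\delta)$. By Lemma~\ref{local}(a),
$$
\cH^n_\infty(f(Q_0\setminus E))\leq C(c_1\delta+\beta+c_2\delta/c_1)\leq\delta/2.
$$
So $\cH^n_\infty(f(E))\geq\delta/2$. A maximal $(2\sqrt n+3)s$-separated subset $\{f(x_i)\}$ of $f(E)$ therefore has at least $c\delta s^{-n}$ points. Let $Q_i$ be the cube associated with $x_i\in E$. The set $f(x_i+\Omega_{Q_i})$ lies within $(\sqrt n+1)s$ of $f(x_i)$. Hence these sets are at distance at least $s$ from one another.

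By Lemma~\ref{local}(b), the maps
$$
g_i(a)=\frac{\sqrt n}{s}\,\psi^{x_i}\big(f(x_i+sL_{Q_i}a)\big)
$$
satisfy the hypotheses of Lemma~\ref{section} with $L=C/\delta$. We obtain compact sets $K_i\subset x_i+\Omega_{Q_i}$ with $|\psi^{x_i}(f(K_i))|\geq cs^n$, and hence with $|K_i|\geq cs^n$. On each $K_i$,
$$
|x-z|\leq\Lambda_0\,d_X(f(x),f(z)),\qquad\Lambda_0=\exp(\delta^{-C}).
$$
The images $f(K_i)$ are $s$ apart, and $\log(1/s)\leq\delta^{-C}$. So, after increasing $C$, the same inequality holds on $K=\bigcup K_i$. The sets $K_i$ are disjoint, so $|K|\geq c\delta$.

Put $G(x)=x/(\sqrt n\Lambda_0)$. Let $\pi$ be the componentwise McShane extension of $G\circ(f|_K)^{-1}$ to $X$. Then $(K,G,\pi)$ is the required chart.
\end{proof}

\section{Proof of Theorem \ref{sharp} and further examples}\label{secX}

Suppose that $f:Q_0\to\R^n$ depends only on $x$, and let $H(x,y)=(f(x,y),y)$. Every cube satisfies $|H(Q)|\leq|f(Q)|\ell(Q)^m$. Therefore
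\begin{equation}\label{lower}
\cH^{n,m}_\infty(f,Q_0)\geq|H(Q_0)|=|f(Q_0)|.
\end{equation}
The same argument applies to the content of \cite{AS}.

Next, suppose that $K$ and $G$ satisfy (D). Then $f$ is $\Lambda^2$-bi-Lipschitz on each set $K_y=K\cap G^{-1}(\R^n\times\{y\})$. These sets are empty for $y$ outside a ball of radius $C\Lambda$. Fubini's theorem gives
\begin{equation}\label{slices}
|K|\leq\Lambda^d|G(K)|\leq C\Lambda^{2d}\sup_y|f(K_y)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $f(x,y)=(\min\{x_1,\delta\},x_2,\dots,x_n)$. By \eqref{lower}, its content is at least $\delta$. The set $K\cap\{x_1>\delta\}$ has null image, so it is null by \eqref{slices}.

(b) We construct a map that permutes binary digits. Let $T$ be a large integer and let $N=T^2$. Define a permutation $\varsigma$ of $\{1,\dots,N\}$ by
$$
\varsigma(tT+1)=(t+1)T\quad(0\leq t<T),\qquad\varsigma(k)=k-1\quad\text{otherwise}.
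$$
Consider words $w=(w_1,\dots,w_k)$ with letters in $\{0,1\}^2$ and length $k\leq N$. Let $S_\emptyset=[0,1]^2$. Let $S_w^+$ be the quarter of $S_{(w_1,\dots,w_{k-1})}$ in position $w_k$, and let $S_w=(1-1/N)S_w^+$. Then $\ell(S_w)\simeq2^{-k}$. Different squares $S_w$ of generation $k$ are at least $c2^{-k}/N$ apart.

Let $\chi_w:\R^2\to[0,1]$ be $CN2^k$-Lipschitz, equal to $1$ on $S_w$ and to $0$ outside $S_w^+$. For $w$ of length $N$, let $b_w:\R^2\to\R^2$ be a $C$-Lipschitz map that vanishes outside $S_w$ and maps $S_w$ onto $[0,2^{-N}]^2$. Put
$$
\Phi=\sum_{k=1}^N\sum_{|w|=k}2^{-\varsigma(k)}\chi_w\,w_k+\sum_{|w|=N}b_w.
$$
On $S_w^+\setminus S_w$ only the term containing $\chi_w$ varies, so the image of this set lies in a segment. Since $\varsigma(k)\geq k-1$, the map $\Phi$ is $C_3N$-Lipschitz for some $C_3\geq1$. If $|w|=N$, then $\Phi(S_w)$ is the dyadic square of side $2^{-N}$ whose pair of binary digits in place $\varsigma(k)$ is $w_k$, for every $k$. Thus $\Phi$ maps $[0,1]^2$ onto itself. Define
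$$
\tilde f(x,y)=(\Phi(x_1,x_2),x_3,\dots,x_n),\qquad f(x,y)=\Big(\frac{\Phi(x_1,x_2)}{C_3N},x_3,\dots,x_n\Big).
$$
The map $f$ is $1$-Lipschitz. By \eqref{lower}, its content is at least $(C_3T^2)^{-2}$. We take the largest $T$ for which this is at least $\delta$, so that $T\simeq\delta^{-1/4}$.

Suppose that $\Lambda\leq2^{T/(3d)}$ and that $f$ is $\Lambda^2$-bi-Lipschitz on a set $K'$. We claim that $|\tilde f(K')|\leq4^{-T}$. By removing from $K'$ a set with null image, we may assume two things. First, each point of $K'$ has $(x_1,x_2)\in S_w$ for some word $w$ of length $N$. Second, $\tilde f(K')$ avoids the boundaries of the dyadic cubes of side $2^{-N}$.

Let $0\leq t<T$, and let $R\subset[0,1]^n$ be a dyadic cube of side $2^{1-(t+1)T}$. If $z,z'\in K'$ and $\tilde f(z),\tilde f(z')\in R$, then
$$
|z-z'|\leq\Lambda^2|\tilde f(z)-\tilde f(z')|\leq C\Lambda^22^{-(t+1)T}.
$$
For large $T$, this is less than the distance between different squares of generation $tT+1$. So the words of $z$ and $z'$ have the same letter in position $tT+1$. This letter is the pair of digits of $\Phi$ in place $(t+1)T$. Hence $\tilde f(K')$ meets at most one quarter of the children of $R$. Using this for $t=0,\dots,T-1$ proves the claim.

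Since $|f(K')|\leq|\tilde f(K')|$, \eqref{slices} gives $|K|\leq C\Lambda^{2d}4^{-T}\leq2^{-T}$. In every case, therefore, $\max\{\Lambda,|K|^{-1}\}\geq2^{T/(3d)}$.
\end{proof}

\begin{remark}\label{n=1}
For $n=1$ the rising sun construction gives polynomial bounds. Under the hypotheses of Theorem~\ref{main}, $\diam f(Q_0)\geq\delta$. So there are points $a,b\in Q_0$ that differ in only one coordinate and satisfy $d_X(f(a),f(b))\geq4\lambda:=\delta/d$. We may assume that this is the first coordinate and that $a_1<b_1$. Let $\pi=d_X(\cdot,f(a))$, let $h$ be a $1$-Lipschitz extension of $\pi\circ f$, and put
$$
g(t,y)=\lambda t+\max\{h(t',y)-\lambda t':\ a_1\leq t'\leq\max\{t,a_1\}\}.
$$
Then $G(t,y)=(g(t,y),y)$ is a $C/\delta$-bi-Lipschitz homeomorphism. If $|y-(a_2,\dots,a_d)|\leq\lambda$, the maximum increases by at least $\lambda$ as $t$ runs over $[a_1,b_1]$. It is $1$-Lipschitz in $t$, and locally constant where $g\neq h$. So $K=\{g=h\}\cap Q_0$ has measure at least $c\delta^d$. Condition \eqref{chart}, and hence (D), holds on it.
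\end{remark}

Our last example shows that Theorem~\ref{main} cannot be upgraded to a decomposition theorem for general targets. Its target is a Euclidean space of large dimension.

\begin{proposition}\label{noexh}
Let $m\geq1$. For all $M,\Lambda\geq1$ there is a $1$-Lipschitz map $f$ from $Q_0$ into a metric space with the following property. Any $M$ charts $(K_i,G_i,\pi_i)$ of distortion $\Lambda$ satisfy
$$
\cH^{n,m}_\infty\Big(f,Q_0\setminus\bigcup_iK_i\Big)\geq c(n,m)>0.
$$
\end{proposition}

\begin{proof}
Let $\mathbb S$ be the unit sphere of $\R^N$, with $N$ large. By the Poincar\'e inequality on $\mathbb S$, a $1$-Lipschitz map $\varphi:\mathbb S\to\R^n$ differs from its mean $\bar\varphi$ by at most $CN^{-1/2}$ on average. A random great circle is uniformly distributed at each time. So the law of large numbers and the Arzel\`a--Ascoli theorem give the following, for sufficiently small $q=2^{-j}$. There are unit speed great circles $\gamma_k$, $1\leq k\leq q^{-m}$, such that
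\begin{equation}\label{conc}
q^m\sum_k|\varphi(\gamma_k(t))-\bar\varphi|\leq CN^{-1/2}\quad\text{for all such $\varphi$ and all }|t|\leq1.
\end{equation}

Number the dyadic cubes of side $q$ in $[0,1]^m$. For $Q\in\cD_j$, let $k(Q)$ be the number of its projection to $[0,1]^m$. Let $\chi_Q$ be a $C/q$-Lipschitz cutoff, equal to $1$ on $\frac12Q$ and to $0$ outside $Q$. Let $\phi:[0,1]\to\R$ have slope $0$ on the middle half of each dyadic interval of length $q$, and slope $1$ elsewhere. Write $x'=(x_2,\dots,x_n)$, and define on each $Q\in\cD_j$
$$
f(x,y)=c\Big(\phi(x_1),\ x',\ q\chi_Q(x,y)\,\gamma_{k(Q)}\Big(\frac{x_1-(z_Q)_1}{q}\Big)\Big)\in\R^{n+N}.
$$
For small $c=c(n,m)$ this map is $1$-Lipschitz. Let $E=\bigcup_{Q\in\cD_j}\frac12Q$, so that $|E|=2^{-d}$.

Every dyadic cube $R$ that overlaps $E$ has $\cH^n_\infty(f(R))\geq c\ell(R)^n$. If $\ell(R)\geq q$, this follows by projecting onto the first $n$ coordinates. Otherwise $R\cap E$ contains a cube of side at least $\ell(R)/2$, and $f$ is $C$-bi-Lipschitz on its slices $y=\text{const}$. Consequently $\cH^{n,m}_\infty(f,B)\geq c|B\cap E|$ for every measurable set $B$.

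Let $(K,G,\pi)$ be a chart of distortion $\Lambda$, and let $h=\pi\circ f$. On $\frac12Q$ the function $\phi(x_1)$ is constant. So $h(x,y)$ is the value at $\gamma_{k(Q)}((x_1-(z_Q)_1)/q)$ of a $q$-Lipschitz map on $\mathbb S$. This map depends only on $x'$ and on $(z_Q)_1$. Its mean $\bar h_Q(x')$ is $1$-Lipschitz in $x'$.

Let $E_Q$ be the part of $\frac12Q$ where $|h-\bar h_Q(x')|\leq N^{-1/4}q$. By \eqref{conc} and Chebyshev's inequality, $|E\setminus\bigcup E_Q|\leq CN^{-1/4}$. The set $h(E_Q)$ lies within $N^{-1/4}q$ of a $1$-Lipschitz image of an $(n-1)$-cube of side $q$. Hence $|h(E_Q)|\leq CN^{-1/4}q^n$, and \eqref{chart} gives
$$
|K\cap E_Q|\leq\Lambda^d|h(E_Q)|(C\Lambda q)^m\leq C\Lambda^{2d}N^{-1/4}|Q|.
$$
Therefore $|K\cap E|\leq C\Lambda^{2d}N^{-1/4}$. If $N$ is large, $M$ charts cover at most half of $E$, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

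\bibitem{AK}
{\sc Ambrosio, L., Kirchheim, B.:} Currents in metric spaces. \emph{Acta Math.} 185 (2000), 1--80.

\bibitem{AS}
{\sc Azzam, J., Schul, R.:} Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps. \emph{Geom. Funct. Anal.} 22 (2012), 1062--1123.

\bibitem{AS2}
{\sc Azzam, J., Schul, R.:} A quantitative metric differentiation theorem. \emph{Proc. Amer. Math. Soc.} 142 (2014), 1351--1357.

\bibitem{David}
{\sc David, G.:} Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface. \emph{Rev. Mat. Iberoam.} 4 (1988), 73--114.

\bibitem{DSem}
{\sc David, G., Semmes, S.:} Regular mappings between dimensions. \emph{Publ. Mat.} 44 (2000), 369--417.

\bibitem{DRS}
{\sc David, G. C., Romney, M., Schul, R.:} Factorization and piecewise affine approximation of bi-Lipschitz mappings on large sets. arXiv:2409.05825.

\bibitem{DS}
{\sc David, G. C., Schul, R.:} Quantitative decompositions of Lipschitz mappings into metric spaces. arXiv:2002.10318.

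\bibitem{EGH}
{\sc Esmayli, B., Goldstein, P., Haj{\l}asz, P.:} Differentiability of Lipschitz mappings into metric spaces: area and co-area formulas. arXiv:2609.09121.

\bibitem{EH}
{\sc Esmayli, B., Haj{\l}asz, P.:} Lipschitz mappings, metric differentiability, and factorization through metric trees. arXiv:2106.15763.

\bibitem{EG}
{\sc Evans, L. C., Gariepy, R. F.:} \emph{Measure theory and fine properties of functions.} CRC Press, Boca Raton, FL, 1992.

\bibitem{HZ}
{\sc Haj{\l}asz, P., Zimmerman, S.:} An implicit function theorem for Lipschitz mappings into metric spaces. arXiv:1809.06829.

\bibitem{Jones}
{\sc Jones, P. W.:} Lipschitz and bi-Lipschitz functions. \emph{Rev. Mat. Iberoam.} 4 (1988), 115--121.

\bibitem{Kaufman}
{\sc Kaufman, R.:} A singular map of a cube onto a square. \emph{J. Differential Geom.} 14 (1979), 593--594.

\bibitem{KLMN}
{\sc Krauthgamer, R., Lee, J. R., Mendel, M., Naor, A.:} Measured descent: a new embedding method for finite metrics. \emph{Geom. Funct. Anal.} 15 (2005), 839--858.

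\bibitem{Schul}
{\sc Schul, R.:} Bi-Lipschitz decomposition of Lipschitz functions into a metric space. \emph{Rev. Mat. Iberoam.} 25 (2009), 521--531.

\end{thebibliography}
\end{document}
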